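\documentclass[10pt, a4paper, oneside, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\inp}[2]{\langle #1,\, #2 \rangle}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}

\begin{document}

\title[Subnormal quotients and Jensen's inequality]{Subnormal quotients of Hilbert modules \\ and Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr H$ be the Hardy module of the bidisc, the Hardy module of the ball in $\mathbb C^2$, or the Drury--Arveson module $H^2_2$, and let $p$ be a nonconstant homogeneous polynomial. Amritha, Bera, Chavan and Sequeira proved that $\mathscr H/[p]$ is subnormal exactly when $p$ is linear, and that this happens exactly when the two compressed shifts are linearly dependent. We give a short proof that treats the three modules together. One application of Jensen's inequality excludes every degree above one, and one family of measures settles degree one. The first argument works in any number of variables and also applies to the Dirichlet module. As a by-product, we answer the three questions raised at the end of their paper.
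\end{abstract}

\maketitle
\tableofcontents

\section{Hilbert modules with orthogonal monomials} \label{S1}

In the module approach to operator theory developed by Douglas and Paulsen \cite{DP1989}, one imposes a polynomial relation on a commuting tuple by passing to a quotient module. This operation can destroy subnormality, and it can also create it. The present note shows that, for the classical modules, the outcome is decided by an elementary comparison of moments.

Fix an integer $d \Ge 2$. We use the usual multi-index notation and abbreviate $\mathbb C[z_1, \ldots, z_d]$ to $\mathbb C[z]$. We write $|w|$ for the Euclidean norm of $w \in \mathbb C^d$ and $\delta_x$ for the unit mass at $x$. Throughout, $\mathscr H$ is a Hilbert space containing $\mathbb C[z]$ in which the monomials form an orthogonal basis, $\|1\|=1$, and multiplication by each $z_j$ is a bounded operator. The Hardy modules of the polydisc and the ball, the Drury--Arveson module and the Dirichlet module are given, in this order, by the following norms:
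\begin{equation} \label{norms}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
\mathscr H & H^2(\mathbb D^d) & H^2(\mathbb B^d) & H^2_d & D_d(\mathbb B^d) \\ \hline
\|z^\alpha\|^2 & 1 & \dfrac{\alpha!\,(d-1)!}{(|\alpha|+d-1)!} & \dfrac{\alpha!}{|\alpha|!} & \dfrac{(|\alpha|+1)\,\alpha!}{|\alpha|!}
\end{array}
\end{equation}

Let $p$ be a nonconstant homogeneous polynomial, and let $[p]$ be the closure of $p\,\mathbb C[z]$ in $\mathscr H$. We identify $\mathscr H/[p]$ with $\mathscr H \ominus [p]$ and write $Q$ for the orthogonal projection onto this space. Its module structure comes from the tuple $T=(T_1, \ldots, T_d)$, where
\[
T_j f := Q(z_j f), \quad f \in \mathscr H/[p].
\]
The quotient module is called {\it subnormal} if $T$ extends to a commuting tuple of normal operators on a larger Hilbert space. One may instead ask that $q(T)$ be a subnormal operator for each $q \in \mathbb C[z]$. The two conditions are equivalent for every commuting tuple, by Franks \cite[Theorem~0.2]{F1994}, and as in \cite{ABCS2026} we do not distinguish between them (see, however, Remark~\ref{rmk-hypo}).

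The quotient $H^2(\mathbb D^2)/[z_1-z_2]$ is the Bergman module of the disc (see \cite[Section~5]{DM1993}), and so it is subnormal. Salinas \cite[Remark~3.7]{S1988} asked whether module tensor products of subnormal modules, of which this is an instance, are always subnormal; Anand and Chavan \cite{AC2017} showed that they are not. Hyponormal compressions of multipliers of $H^2_d$ were studied by Hartz \cite{H2015}. Starting from Salinas's problem, Amritha, Bera, Chavan and Sequeira \cite{ABCS2026} took up the following question.

\begin{question} \label{Q}
Given $\mathscr H$, which homogeneous polynomials $p$ make $\mathscr H/[p]$ subnormal?
\end{question}

\section{Statements of the main results} \label{S2}

Our purpose is to reprove the answer to Question~\ref{Q} obtained in \cite[Theorems~2.1 and~2.2]{ABCS2026}. We state the two theorems as one.

\begin{theorem}[Amritha--Bera--Chavan--Sequeira] \label{main}
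Let $\mathscr H$ be one of $H^2(\mathbb D^2)$, $H^2(\mathbb B^2)$ and $H^2_2$. For every nonconstant homogeneous $p \in \mathbb C[z_1, z_2]$, these conditions are equivalent$:$
\begin{enumerate}
\item[$\mathrm{(i)}$] $\mathscr H/[p]$ is subnormal,
\item[$\mathrm{(ii)}$] $\deg p=1$,
\item[$\mathrm{(iii)}$] $aT_1=bT_2$ for some $(a, b) \in \mathbb C^2 \setminus \{0\}$.
\end{enumerate}
\end{theorem}

The main simplification concerns (i)$\Rightarrow$(ii). In \cite[Propositions~4.1 and~4.4]{ABCS2026}, this is proved by three arguments, one for each module, each of which locates the support of a spectral measure. On the ball they use the Taylor spectrum, a joint spectral radius formula and Putinar's spectral inclusion theorem, followed in the case of $H^2(\mathbb B^2)$ by an induction on $m$-isometry identities. We replace all three by one inequality for the numbers
\[
s_n := \sum_{|\alpha|=n} \frac{n!}{\alpha!}\, \|z^\alpha\|^2, \quad n \Ge 1,
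\]
which depend only on $\mathscr H$. Its proof needs no information about supports or spectra.

\begin{proposition} \label{jensen}
If $p$ is homogeneous of degree $m \Ge 2$ and $\mathscr H/[p]$ is subnormal, then $s_1^m < s_m$. This inequality fails for each of the four modules in \eqref{norms}.
\end{proposition}

The other implications also become shorter. For (iii)$\Rightarrow$(ii), we apply the relation to the vector $1$; this replaces the factorization and differentiation argument of \cite[Lemma~3.2]{ABCS2026}. For (ii)$\Rightarrow$(i), we streamline the computation in \cite{ABCS2026}, where the polynomials $k_n$ and the discrete measure used below already appear (see Lemma~3.6 and Remark~3.5 there). We observe that the three modules belong to a single one-parameter family, and we write down the normal extension directly. This removes the need for the subnormality criteria for weighted shifts and for unitarily invariant modules, and for products of moment sequences.

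Section~\ref{S3} records two standard facts, and Section~\ref{S4} proves Proposition~\ref{jensen} and Theorem~\ref{main}. Section~\ref{S5}, which is not needed for these proofs, answers the questions that close \cite[Section~5]{ABCS2026}. The conclusions are collected in Table~\ref{Table1}.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\mathscr H$ & $\deg p \Ge 2$ & $\deg p=1$, $d=2$ & $\deg p=1$, $d \Ge 3$ \\ \hline
$H^2(\mathbb D^d)$ & never & always & not always \\ \hline
$H^2(\mathbb B^d)$ & never & always & always \\ \hline
$H^2_d$ & never & always & never \\ \hline
$D_d(\mathbb B^d)$ & never & never & never \\ \hline
\end{tabular}
\vskip.15cm
\caption{\label{Table1} When $\mathscr H/[p]$ is subnormal}
\end{table}

\section{Preparatory results} \label{S3}

In this section, $p$ is homogeneous of degree $m \Ge 1$. Both lemmas are well known (cf.\ \cite[Lemma~3.1]{ABCS2026} and \cite{CS1985}); we include the proofs.

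\begin{lemma} \label{calculus}
For $q \in \mathbb C[z]$ and $f \in \mathscr H$, we have$:$
\begin{enumerate}
\item[$\mathrm{(i)}$] $q(T)Qf=Q(qf)$,
\item[$\mathrm{(ii)}$] $Qq=q$ whenever $\deg q<m$.
\end{enumerate}
In particular, $p(T)=0$, $1 \in \mathscr H/[p]$ and $q(T)1=Qq$.
\end{lemma}

\begin{proof}
Since $z_j(f-Qf) \in [p]$, we have $T_jQf=Q(z_jf)$. Iterating this shows that the $T_j$ commute and that (i) holds. Every monomial in a multiple of $p$ has degree at least $m$, which gives (ii).
\end{proof}

\begin{lemma} \label{measure}
The module $\mathscr H/[p]$ is subnormal if and only if some compactly supported Borel probability measure $\mu$ on $\mathbb C^d$ satisfies
\begin{equation} \label{rep}
\|Qf\|^2=\int |f|^2 \D\mu, \quad f \in \mathbb C[z].
\end{equation}
\end{lemma}

\begin{proof}
If $N$ is a commuting normal extension of $T$ with joint spectral measure $E$, then $Qf=f(T)1=f(N)1$, so $\mu=\inp{E(\cdot)1}{1}$ satisfies \eqref{rep}. Conversely, \eqref{rep} says that $Qf \mapsto f$ extends to an isometry of $\mathscr H/[p]$ into $L^2(\mu)$. By Lemma~\ref{calculus}(i), it intertwines $T$ with the commuting normal tuple of multiplications by the coordinates.
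\end{proof}

\section{Proofs of the main results} \label{S4}

\begin{proof}[Proof of Proposition~\ref{jensen}]
Take $\mu$ as in \eqref{rep}. By the multinomial theorem,
\begin{equation} \label{moments}
\int |w|^{2n} \D\mu(w)=\sum_{|\alpha|=n} \frac{n!}{\alpha!}\, \|Qz^\alpha\|^2 \Le s_n, \quad n \Ge 1.
\end{equation}
For $n=1$ we have equality, because $Qz_j=z_j$ by Lemma~\ref{calculus}(ii). For $n=m$ the inequality is strict, because a monomial occurring in $p$ is not orthogonal to $p$. Hence, by Jensen's inequality,
\[
s_1^m=\Big(\int |w|^{2} \D\mu(w)\Big)^m \Le \int |w|^{2m} \D\mu(w)<s_m.
\]

Let $c_n=\binom{n+d-1}{n}$ be the number of monomials of degree $n$. For the four modules in \eqref{norms}, $s_n$ equals $d^n$, $1$, $c_n$ and $(n+1)c_n$, respectively. As $c_m \Le d^m=c_1^m$ and $m+1 \Le 2^m$, we have $s_m \Le s_1^m$ in each case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
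(i)$\Rightarrow$(ii): This is the case $d=2$ of Proposition~\ref{jensen}.

(ii)$\Leftrightarrow$(iii): If $\deg p=1$, then $p(T)=0$ is a relation as in (iii). If $\deg p \Ge 2$, then Lemma~\ref{calculus} gives $(aT_1-bT_2)1=az_1-bz_2$, which vanishes only when $a=b=0$.

(ii)$\Rightarrow$(i): The zero set of $p$ is a line $\mathbb Cv$. Normalize $v$ so that $\max_j |v_j|=1$ for $H^2(\mathbb D^2)$, and $|v|=1$ for the other two modules. Put
\[
k_n:=\sum_{|\alpha|=n} \frac{\overline{v}^{\alpha} z^\alpha}{\|z^\alpha\|^2}, \quad n \Ge 0.
\]
If a polynomial $f$ has homogeneous parts $f_n$, then $\inp{f}{k_n}=f_n(v)$. Thus $k_n \perp [p]$ and $k_n(v)=\|k_n\|^2>0$. The homogeneous polynomial $f_n-f_n(v)k_n/k_n(v)$ vanishes on $\mathbb Cv$, so it is a multiple of $p$. Therefore $Qf_n=f_n(v)k_n/k_n(v)$, and
\begin{equation} \label{quot-norm}
\|Qf\|^2=\sum_{n} \frac{|f_n(v)|^2}{k_n(v)}.
\end{equation}
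By \eqref{norms} and the binomial theorem,
\[
k_n(v)=1+t+\cdots+t^n, \quad \mbox{where} \quad
t=\begin{cases}
\min_j |v_j|^2 & \mbox{for } H^2(\mathbb D^2), \\
1 & \mbox{for } H^2(\mathbb B^2), \\
0 & \mbox{for } H^2_2.
\end{cases}
\]
Let $\nu$ be Lebesgue measure on $[0,1]$ if $t=1$, and let $\nu=(1-t)\sum_{l \Ge 0} t^l \delta_{t^l}$ if $t<1$ (with $0^0=1$). Then $\int x^n \D\nu(x)$ is $1/(n+1)$ or $(1-t)/(1-t^{n+1})$, respectively, and so it equals $1/k_n(v)$. By Parseval's identity, \eqref{quot-norm} becomes
\[
\|Qf\|^2=\int_{[0,1]} \int_0^{2\pi} \big|f(\sqrt{x}\, e^{i\theta} v)\big|^2 \, \frac{\mathrm d\theta}{2\pi} \D\nu(x).
\]
This is a representation of the form \eqref{rep}, so $\mathscr H/[p]$ is subnormal.
\end{proof}

\begin{remark} \label{rmk-hypo}
Franks's theorem serves only to identify the two definitions of subnormality. At the price of treating the modules separately, even this can be avoided: in Theorem~\ref{main}, (ii) holds as soon as $\ell(T)$ is hyponormal for every linear form $\ell$. For $H^2_2$, the argument is essentially that of \cite[Lemmas~3.1 and~3.2]{H2015}.

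Suppose that $m=\deg p \Ge 2$. A hyponormal operator $S$ satisfies $\|Sg\|^2 \Le \|S^*Sg\|\|g\| \Le \|S^2g\|\|g\|$. So, by Lemma~\ref{calculus}, every monomial $g$ of degree $m-2$ satisfies
\begin{equation} \label{para}
\|\ell g\|^4 \Le \|g\|^2\, \|Q(\ell^2 g)\|^2.
\end{equation}
On the bidisc, if a monomial $z_j^2g$ occurs in $p$, then \eqref{para} fails for $\ell=z_j$. Otherwise $p$ is a constant multiple of $z_1z_2$, and \eqref{para} with $g=1$ and $\ell=z_1+z_2$ reads $4 \Le 2$.

On the ball, the norms are unitarily invariant, so we may assume that $p(1,0)=1=\max_{|w|=1}|p(w)|$. Then $z_1^m$ has coefficient $1$ in $p$. Take $\ell=z_1$ and $g=z_1^{m-2}$. For $H^2_2$, \eqref{para} gives $1 \Le \|Qz_1^m\|^2<1$. For $H^2(\mathbb B^2)$, whose norm is the $L^2$ norm of normalized surface measure, we have $\|p\| \Le 1$, whence
\[
\|Qz_1^m\|^2 \Le \|z_1^m\|^2-|\inp{z_1^m}{p}|^2=\frac{m}{(m+1)^2}.
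\]
Now \eqref{para} gives $(m-1)(m+1)^2 \Le m^3$, that is, $m^2 \Le m+1$, which is false.
\end{remark}

\section{Examples illustrating the method} \label{S5}

Three questions are left open in \cite[Section~5]{ABCS2026}. One asks whether, for $d \Ge 3$, $p$ has the least degree among nonzero polynomials annihilating $T$. It does: if $q(T)=0$ and $\deg q<\deg p$, then $q=q(T)1=0$ by Lemma~\ref{calculus}. The other two ask whether all linear $p$ give subnormal quotients of $H^2(\mathbb D^d)$, $H^2(\mathbb B^d)$ and $H^2_d$ when $d \Ge 3$, and whether any nonconstant homogeneous $p$ gives a subnormal quotient of $D_2(\mathbb B^2)$. By Proposition~\ref{jensen}, only linear $p$ remain to be considered.

\begin{example} \label{ex-ball}
Let $\mathscr H$ be one of the three modules on the ball in \eqref{norms}, and let $\deg p=1$. By unitary invariance we may take $p=z_d$, so that $Qf=f(z_1, \ldots, z_{d-1}, 0)$.

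For $\beta \in \mathbb Z_+^{d-1}$, the integral of $|w^\beta|^2$ against normalized volume measure on $\mathbb B^{d-1}$ is $\beta!\,(d-1)!/(|\beta|+d-1)!$ (see \cite[Proposition~1.4.9]{R1980}). This measure, placed on $\mathbb B^{d-1} \times \{0\}$, therefore satisfies \eqref{rep} for $H^2(\mathbb B^d)$. Hence $H^2(\mathbb B^d)/[p]$ is subnormal.

For the other two modules, suppose that $\mu$ satisfies \eqref{rep}, and let $\gamma_n=\int |w|^{2n} \D\mu(w)$, so that $\gamma_1^2 \Le \gamma_2$. We compute these numbers from the identity in \eqref{moments}.
\begin{enumerate}
\item[$\bullet$] For $H^2_d$, we get $\gamma_1=d-1$ and $\gamma_2=d(d-1)/2$, which forces $d \Le 2$. So $H^2_d/[p]$ is not subnormal for $d \Ge 3$. This amounts to the known fact that $H^2_{d-1}$ is not subnormal \cite{A1998}.
\item[$\bullet$] For $D_d(\mathbb B^d)$, we get $\gamma_1=2(d-1)$ and $\gamma_2=3d(d-1)/2$, which forces $5d \Le 8$. So $D_d(\mathbb B^d)/[p]$ is not subnormal for any $d \Ge 2$ (for $d=2$, cf.\ \cite[Example~5.4]{ABCS2026}). \hfill $\diamondsuit$
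\end{enumerate}
\end{example}

\begin{example} \label{ex-polydisc}
Let $d \Ge 3$ and $p=z_1+z_2+2z_3$. We claim that $H^2(\mathbb D^d)/[p]$ is not subnormal. For $j=1,2$, we have $Qz_j=z_j-p/6$, so $\|Qz_j\|^2=5/6$. The polynomial
\[
g=(2z_1+2z_2-z_3)\,p=2z_1^2+2z_2^2-2z_3^2+4z_1z_2+3z_1z_3+3z_2z_3
\]
lies in $[p]$, and hence
\[
\|Q(z_1z_2)\|^2 \Le 1-\frac{|\inp{z_1z_2}{g}|^2}{\|g\|^2}=1-\frac{16}{46}=\frac{15}{23}.
\]
Suppose that $\mu$ satisfies \eqref{rep}. Since $\int |w_j|^{2n} \D\mu \Le 1$ for all $n$, we have $|w_j| \Le 1$ almost everywhere. This leads to the contradiction
\[
0 \Le \int (1-|w_1|^2)(1-|w_2|^2) \D\mu(w) \Le 1-\frac56-\frac56+\frac{15}{23}=-\frac{1}{69},
\]
and the claim follows. \hfill $\diamondsuit$
\end{example}

One problem remains. For $d \Ge 3$, the module $H^2(\mathbb D^d)/[z_d] \cong H^2(\mathbb D^{d-1})$ is subnormal, whereas the one in Example~\ref{ex-polydisc} is not. We have not determined exactly which linear forms give subnormal quotients of $H^2(\mathbb D^d)$; a first case to decide is $z_1+z_2+z_3$.

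\end{document}
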